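\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\dv}{div}

\title{Seshadri constants on elliptic ruled surfaces: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuentes Garc\'{\i}a determined the Seshadri constant of every ample divisor at every point of an elliptic ruled surface. We give a short elementary proof of his formulas. On the blow-up at the point we construct a sequence of effective classes, each orthogonal to the next. Those of even index turn out to be nonnegative on all irreducible curves, with at most one exception, and the formulas follow by linear interpolation. No divisor has to be proved irreducible and no quotient surface is used.
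\end{abstract}

\section{Introduction.}

The Seshadri constant $\epsilon(A,x)$, defined by Demailly \cite{De92}, expresses how positive an ample divisor $A$ is near a point $x$. It can seldom be written down for every $A$ and every $x$. Fuentes Garc\'{\i}a \cite{Fu06} did this for the rational and the elliptic ruled surfaces.

The central case is the elliptic ruled surface with invariant $e=-1$, which is the symmetric square $S$ of a complex elliptic curve $X$. Let $f$ be a fibre of $S$ and $X_0$ a section with $X_0^2=1$. For $x=[P,Q]\in S$, let $k\in\{2,3,\dots,\infty\}$ be the order of $P-Q$ in $\Pic^0(X)$ if $P\neq Q$, and put $k=\infty$ if $P=Q$. In the notation of \cite{Fu06}, a finite $k$ means $x\in T_k$, and $k=\infty$ means $x\notin T$. Put
$$
r_k=\frac{k^2}{(k-2)^2}\quad(k\text{ even}),\qquad
r_k=\frac{k^2+1}{k^2-4k+5}\quad(k\text{ odd}),
$$
with $r_2=\infty$ and $r_\infty=1$. We give a new proof of the following result.

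\begin{theorem}[{\cite[Theorem 1.2]{Fu06}}]\label{main}
Let $A\equiv aX_0+bf$ be ample on $S$, let $x\in S$, and put $r=\frac{a}{a+2b}$.
\begin{enumerate}
\item If $r\leq 1$, then $\epsilon(A,x)=a$.
\item If $1<r\leq r_k$, then
$$\epsilon(A,x)=\frac{(k-1)a+kb}{k-1}.$$
\item If $r>1$ and $r\geq r_k$, then
$$
\epsilon(A,x)=\frac{2n(na+(n+1)b)}{2n^2-1},\qquad
n=\left\lfloor\frac{1}{\sqrt r-1}\right\rfloor+1.
$$
\end{enumerate}
\end{theorem}

The proof in \cite{Fu06} starts on the surfaces with $e=0$. It constructs very singular divisors by means of an involution, and proves them irreducible by an induction that is carried out in three cases. It then finds the region in which each curve gives a value below $\sqrt{A^2}$, and moves curves and regions to $S$. Laface and Ugaglia \cite[Section 4]{LU24} describe the effective cone of the blow-up when $P\neq Q$, which gives a second route at those points. They divide by the involution and resolve the quotient, obtaining a rational surface of Picard number ten. There they use Riemann--Roch, an irreducibility argument and, for finite $k$, an extremal elliptic fibration.

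Both proofs determine the negative curves of the blow-up. We prove nefness directly. In a suitable basis $D,f,F$ of numerical classes on the blow-up, consider
$$
\Gamma_m=\lfloor m^2/2\rfloor D+f-mF,\qquad m\geq0 .
$$
The classes of odd index are those of the curves in \cite{Fu06} and \cite{LU24}. We observe that the classes of even index are effective too, and that $\Gamma_m\cdot\Gamma_{m+1}=0$. Since $D$ is nef and $D\cdot \Gamma_m=1$, only a curve of $D$-degree $0$ or $1$ can be negative on $\Gamma_{2n}$. Degree $1$ is excluded by one application of B\'ezout's inequality, and in degree $0$ at most one curve remains. The theorem follows by interpolating between $\Gamma_{2n}$ and $\Gamma_{2n+2}$. The argument covers all points $x$, including those with $P=Q$.

For odd $m$, the count of sections in Lemma \ref{chain}, with its specialization to $P=Q$, is due to Fuentes Garc\'{\i}a. So is the use of the class $B$ below. Bauer and Szemberg \cite[Appendix]{Ba98} had applied a similar parity count to abelian surfaces. When $P=Q$, curves with the classes $\Gamma_m$ of both parities occur among the tangential covers of Treibich and Verdier (see \cite{TV90} and \cite[Section 2]{Tr25}). What we add is the use of the whole sequence in Proposition \ref{key}, in place of the irreducibility arguments. No result of these papers is assumed.

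Sections \ref{sesh} and \ref{ruled} recall standard facts. Section \ref{any} treats, for completeness, the easier statements of \cite{Fu06}: the unstable and rational cases, and its Theorem 1.1. Section \ref{elliptic}, which does not depend on Section \ref{any}, proves Theorem \ref{main} and the formula for $e=0$.

\section{Preliminaries on Seshadri constants.}\label{sesh}

We work over $\mathbb C$ and denote a divisor and its pullback to a blow-up by the same letter. If $A$ is nef on a smooth projective surface and $E$ is the exceptional curve over $x$, then
$$
\epsilon(A,x)=\max\{t\mid A-tE\text{ is nef}\}.
$$
A numerical class is \emph{effective} if it contains an effective divisor. We use B\'ezout's inequality in the following form.

\begin{lemma}\label{bezout}
Let $C$ be an irreducible curve and $G$ an effective class. If $C\cdot H>G\cdot H$ for some nef class $H$, then $C\cdot G\geq0$.
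\end{lemma}

\begin{proof}
The curve $C$ cannot be a component of an effective divisor of class $G$.
\end{proof}

\section{Preliminaries on ruled surfaces.}\label{ruled}

For the following facts see \cite[V.2]{Ha77}. Let $\pi:\Sigma\to X$ be a geometrically ruled surface over a curve of genus $g$. Let $f$ be a fibre and $C_0$ a section of least self-intersection $-e$. Then
$$
\Pic(\Sigma)=\mathbb ZC_0\oplus\pi^*\Pic(X),\qquad K_\Sigma\equiv-2C_0+(2g-2-e)f.
$$
If $e\geq0$, the class $aC_0+bf$ is nef exactly when $a\geq0$ and $b\geq ae$, and ample when both inequalities are strict. If $e<0$, the surface is called \emph{stable}, and a class $A$ is ample exactly when $A\cdot f>0$ and $A^2>0$. If $\cL\in\Pic^0(X)$ is nontrivial, then $\PP(\cO\oplus\cL)$ has $e=0$ and exactly two sections of square zero. Their normal bundles are $\cL$ and $\cL^{-1}$.

The elementary transformation at $y\in\Sigma$ blows up $y$ and contracts the strict transform of the fibre through $y$. The next lemma is not needed for Theorem \ref{main}.

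\begin{lemma}\label{elm}
If $e=0$ and $y$ lies on no section of square zero, then the elementary transform of $\Sigma$ at $y$ has invariant $-1$.
\end{lemma}

\begin{proof}
All sections of $\Sigma$ have even, nonnegative square. The square drops by one for sections through $y$ and rises by one for the others. Its new minimum is therefore $1$.
\end{proof}

Now let $X$ be elliptic, with a chosen origin. Write $(z)$ for the divisor of a point $z$. The unique ruled surface over $X$ with $e<0$ is the symmetric square $S$, with $\pi[z,w]=z+w$ and $e=-1$ (see \cite{At57} and \cite[V.2.15]{Ha77}). Put $f_t=\pi^{-1}(t)$. The curves $X_z=\{[z,w]\mid w\in X\}$ are numerically equivalent sections of square $1$. Identifying $X_z$ with $X$ through $w$, we have
\begin{equation}\label{restrict}
X_t|_{X_z}\sim(t),\qquad f_t|_{X_z}=(t-z).
\end{equation}
The class $aX_0+bf$ is ample exactly when $a>0$ and $a+2b>0$.

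\section{Seshadri constants on ruled surfaces of any genus.}\label{any}

Both results of this section are from \cite{Fu06}. They follow from the fact that an effective divisor is nef if it is nonnegative on its own components.

\begin{proposition}\label{unstable}
Let $e\geq0$ and let $A\equiv aC_0+bf$ be nef on $\Sigma$.
\begin{enumerate}
\item If $x$ lies on a section $C_0$ of square $-e$, then $\epsilon(A,x)=\min\{a,b-ae\}$.
\item If $e>0$ and $x\notin C_0$, then $\epsilon(A,x)=a$.
\end{enumerate}
These two cases include every point of every rational ruled surface.
\end{proposition}

\begin{proof}
Let $\tilde C_0$ and $F$ be the strict transforms of $C_0$ and of the fibre through $x$. In the first case, $A-tE\equiv a\tilde C_0+bF+(a+b-t)E$ has degrees $b-ae-t$, $a-t$, $t$ on $\tilde C_0$, $F$, $E$. So it is nef exactly for $0\leq t\leq\min\{a,b-ae\}$. In the second case, $A-tE\equiv a\tilde C_0+bF+(b-t)E$ has degrees $b-ae$, $a-t$, $t$. As $b\geq a$, it is nef exactly for $0\leq t\leq a$.
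\end{proof}

\begin{proposition}[{\cite[Theorem 1.1]{Fu06}}]
Let $g>0$ and $\delta>0$. Some stable ruled surface over $X$ carries an ample divisor $A$ and a point $x$ with $0<\sqrt{A^2}-\epsilon(A,x)<\delta$.
\end{proposition}

\begin{proof}
We use the example of \cite{Fu06}. Take $\cL\in\Pic^0(X)$ of order $j+1$, where $j\geq2$ and $1/j<\delta$. The $(j+1)$-th roots of a trivialization of $\cL^{j+1}$ form a smooth irreducible curve of class $(j+1)C_0$ in $\PP(\cO\oplus\cL)$. It misses both sections of square zero. Blow up a point of this curve, and let $C$ and $E$ be the strict transforms of the curve and of the fibre. Then $C^2=-1$ and $C\cdot E=j$.

Contracting $E$ to a point $x$ gives a stable surface, by Lemma \ref{elm}. The image $A$ of $C$ pulls back to $C+jE$, so $A^2=j^2-1$ and $A$ is ample. The divisor $A-(j-\frac1j)E=C+\frac1jE$ has degree zero on $C$ and positive degree on $E$. Hence
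$$
\epsilon(A,x)=j-\tfrac1j<\sqrt{A^2}<j,
$$
and the difference is less than $1/j$.
\end{proof}

\section{Seshadri constants on elliptic ruled surfaces.}\label{elliptic}

Fix $x\in S$ and choose the origin of $X$ so that $x=[p,-p]$. Thus $k$ is the order of $2p$, except that $k=\infty$ when $2p=0$. Let $Y$ be the blow-up of $S$ at $x$, with exceptional curve $E$. Let $F$, $D_+$, $D_-$ be the strict transforms of $f_0$, $X_p$, $X_{-p}$. Then $F\equiv f-E$, and both $D_+$ and $D_-$ have class $D=X_0-E$. The classes $D,f,F$ form a basis of $\Num(Y)$, with
$$
(dD+\ell f-mF)\cdot(d'D+\ell'f-m'F)=d\ell'+d'\ell-mm',\qquad K_Y\equiv-2D+F.
$$
Both $D$ and $f$ are nef, being classes of irreducible curves of square zero.

For $m\geq0$ put
$$
d_m=\lfloor m^2/2\rfloor,\qquad \Gamma_m=d_mD+f-mF.
$$
If $k$ is finite, put also $B=kD-F$. We have
\begin{equation}\label{orth}
d_m+d_{m+1}=m(m+1),\qquad\text{that is,}\qquad\Gamma_m\cdot\Gamma_{m+1}=0.
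\end{equation}

\subsection{Construction of the effective divisors.}

\begin{lemma}\label{chain}
Every class $\Gamma_m$ is effective.
\end{lemma}

\begin{proof}
Let $N=\lfloor m^2/4\rfloor$, so that $d_m=2N$. Let $\omega=0$ if $m$ is odd, and let $\omega$ be a point of order two if $m$ is even. Put
$$
L=N(D_++D_-)+f_\omega .
$$
Since $f_0=F+E$ on $Y$, the coefficient of $F$ in $L$ has the parity of $m$. We show that $h^0(Y,L-mF)>0$. The surface $Y$ and this line bundle vary in a smooth family over $p\in X$, so by semicontinuity we may assume $p\neq-p$.

The involution $[z,w]\mapsto[-z,-w]$ fixes $f_0$ pointwise. It lifts to an involution $\iota$ of $Y$ that fixes $F$ pointwise, exchanges $D_+$ and $D_-$, and preserves $f_\omega$. Let $V$ be the space of $\iota$-invariant rational functions with poles bounded by $L$.

For $1\leq j\leq N$, the divisor $jX_p-jX_{-p}+f_\omega$ is numerically a fibre, so it is linearly equivalent to some fibre $f_t$. Hence there is a function $\varphi_j$ on $Y$ with
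$$
\dv(\varphi_j)=jD_--jD_++f_t-f_\omega .
$$
The function $\varphi_j+\iota^*\varphi_j$ lies in $V$ and has a pole of order exactly $j$ along $D_+$. Together with the constants, these functions give $\dim V\geq N+1$.

Near a point of $F$ there are coordinates in which $F=\{s=0\}$ and $\iota(s,u)=(-s,u)$. So an invariant function has even order along $F$. For $0\neq h\in V$, the coefficient $i$ of $F$ in $\dv(h)+L$ therefore has the parity of $m$. Raising this coefficient from $i$ to $i+2$ imposes at most
$$
h^0(F,\cO_F(L-iF))=h^0(\PP^1,\cO(i))=i+1
$$
linear conditions. Reaching $m$ thus takes at most $(m-1)+(m-3)+\dots=N$ conditions, and some nonzero $h\in V$ satisfies them all.
\end{proof}

\begin{lemma}\label{Beff}
If $k$ is finite, then $B$ is effective.
\end{lemma}

\begin{proof}
Take a function $\gamma$ on $X$ with divisor $k(p)-k(-p)$. The function $h=\gamma(z)\gamma(w)$ has divisor $kD_+-kD_-$ on $Y$. As $D_\pm$ miss $F$, the function $h$ takes a constant value $c$ on $F$. Then $\dv(h-c)+kD_-$ is effective and contains $F$.
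\end{proof}

\subsection{Intersection with irreducible curves.}

\begin{lemma}\label{abel}
If an irreducible curve $C$ has class $dD-F$ with $d\geq1$, then $k$ is finite and divides $d$.
\end{lemma}

\begin{proof}
Let $G\subset S$ be the image of $C+F$. It has class $dX_0$ and multiplicity $(C+F)\cdot E=d$ at $x$. Its components have classes $dX_0-f$ and $f$, so it contains no $X_z$. It therefore cuts an effective divisor $G_z$ of degree $d$ on each $X_z\cong X$.

Write $G\sim dX_0+f_t-f_0$. By \eqref{restrict} and Abel's theorem, the points of $G_z$ add up to $t$, whatever $z$ is. The multiplicity at $x$ forces $G_p=d(-p)$ and $G_{-p}=d(p)$. Hence $2dp=0$, and it only remains to exclude $p=-p$.

In that case write the points near $x$ as $[p+u,p+v]$, with $u,v\in\mathbb C$ small. A local equation of $G$ is a series of order $d$ in the coordinates $u+v$ and $uv$. It therefore has the form
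$$
c(u+v)^d+(\text{terms of degree}>d\text{ in }u,v),
$$
where $c\neq0$ because $G_p=d(p)$. For small $u$ it has $d$ small roots, each of the form $v=-u+o(u)$. So the points of $G_{p+u}$ add up to $dp-du+o(u)$. This is not constant, a contradiction.
\end{proof}

\begin{proposition}\label{key}
Let $C\subset Y$ be an irreducible curve. Then $C\cdot\Gamma_{2n}\geq0$ for all $n\geq0$, unless $k$ is finite and $C\equiv B$.
\end{proposition}

\begin{proof}
The classes $f$, $E$, $F$ have degrees $2n^2$, $2n(n-1)$, $2n$ on $\Gamma_{2n}$, so we may assume that $C$ dominates $X$. Write $C\equiv dD+\ell f-mF$. Then $d=C\cdot f\geq1$, $\ell=C\cdot D\geq0$ and $m=C\cdot F\geq0$.

\smallskip
\emph{Case $\ell\geq2$.} Since $\Gamma_{2n}\cdot D=1$, Lemma \ref{bezout} applies with $H=D$.

\smallskip
\emph{Case $\ell=1$.} Choose $j\geq1$ with $d_j<d\leq d_{j+1}$. Lemma \ref{bezout} with $H=f$ gives $C\cdot\Gamma_j\geq0$. By \eqref{orth},
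$$
mj\leq d+d_j\leq d_{j+1}+d_j=j(j+1).
$$
So either $m\leq j$, or $m=j+1$ and $d=d_{j+1}$. In both cases $d\geq d_m$, and
$$
C\cdot\Gamma_{2n}=d+2n^2-2nm\geq\left\lfloor\frac{(m-2n)^2}{2}\right\rfloor\geq0 .
$$

\smallskip
\emph{Case $\ell=0$.} As $C$ dominates an elliptic curve, $0\leq C\cdot(C+K_Y)=m-m^2$. If $m=0$, then $C\cdot\Gamma_{2n}=d>0$. If $m=1$, then $k$ is finite and divides $d$, by Lemma \ref{abel}. Since $C\cdot B=-1$, Lemma \ref{bezout} with $H=f$ gives $d\leq k$. Hence $C\equiv B$.
\end{proof}

\begin{corollary}\label{formula}
Let $A$ be a nef class on $Y$ and let $R$ be $E$ or $F$. Suppose that
$$
A-qR\equiv\alpha\Gamma_{2n}+\beta\Gamma_{2n+2},\qquad \alpha,\beta\geq0,\qquad R\cdot\Gamma_{2n+1}>0 .
$$
Put $q'=(A\cdot B)/(R\cdot B)$ if $k$ is finite, and $q'=\infty$ otherwise. Then
$$
q=\frac{A\cdot\Gamma_{2n+1}}{R\cdot\Gamma_{2n+1}}\qquad\text{and}\qquad
\max\{t\mid A-tR\text{ is nef}\}=\min\{q,q'\}.
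$$
\end{corollary}

\begin{proof}
Note that $E\cdot B=k-1$ and $F\cdot B=1$ are positive. The value of $q$ follows from \eqref{orth}. As $\Gamma_{2n+1}$ and $B$ are effective, $q$ and $q'$ are nonnegative, and $A-tR$ is not nef for $t>\min\{q,q'\}$.

For $t=\min\{q,q'\}$, the class $A-tR$ is a convex combination of $A$ and $A-qR$. By Proposition \ref{key} it is nonnegative on every irreducible curve not of class $B$. It is nonnegative on $B$ because $t\leq q'$.
\end{proof}

\subsection{The surface with invariant $e=-1$.}

\begin{proof}[Proof of Theorem \ref{main}]
If $r\leq1$, then $b\geq0$. So $A-aE\equiv aD+bf$ is nef. Since $(A-tE)\cdot F=a-t$, we get $\epsilon(A,x)=a$.

Let $r>1$. In terms of $X_0,f,E$ we have
$$
\Gamma_m=d_mX_0-(m-1)f-(d_m-m)E,\qquad B=kX_0-f-(k-1)E .
$$
The image of $\Gamma_{2j}$ in $S$ is $H_j=2j^2X_0-(2j-1)f$. Its ratio $a/(a+2b)$ equals $j^2/(j-1)^2$, which decreases from $\infty$ towards $1$ as $j$ runs through $1,2,\dots$ The integer $n$ of the theorem is the one with
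$$
\frac{(n+1)^2}{n^2}<r\leq\frac{n^2}{(n-1)^2}.
$$
Hence $A\equiv\alpha H_n+\beta H_{n+1}$ with $\alpha>0$ and $\beta\geq0$. On $Y$ this says that $A-qE\equiv\alpha\Gamma_{2n}+\beta\Gamma_{2n+2}$ for some $q$. Corollary \ref{formula} gives $\epsilon(A,x)=\min\{q,q'\}$, where
$$
q=\frac{2n(na+(n+1)b)}{2n^2-1},\qquad q'=\frac{(k-1)a+kb}{k-1}\quad(k\text{ finite}).
$$
If $k=\infty$, then $q'=\infty$ and we are done.

For finite $k$ we must compare $q$ and $q'$. Put $\tau=n+\beta/(\alpha+\beta)$, which records where the ray of $A$ crosses the polygonal line $H_1,H_2,\dots$ Since $\Gamma_m\cdot B=k-m$,
$$
(k-1)(q'-q)=(A-qE)\cdot B=(\alpha+\beta)(k-2\tau).
$$
The ratio
$$
r=\frac{\alpha n^2+\beta(n+1)^2}{\alpha(n-1)^2+\beta n^2}
$$
is a strictly decreasing function of $\tau$. At $\tau=k/2$ we have $n=k/2$ and $\beta=0$ if $k$ is even, and $n=(k-1)/2$ and $\alpha=\beta$ if $k$ is odd. In both cases the ratio is $r_k$. So $q'\leq q$ when $r\leq r_k$, and $q\leq q'$ when $r\geq r_k$.
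\end{proof}

\subsection{The surfaces with invariant $e=0$.}

The points not covered by Theorem \ref{main} or Proposition \ref{unstable} are reached by contracting $F$ instead of $E$.

\begin{theorem}[{\cite[Section 6]{Fu06}}]
Let $\Sigma$ be an elliptic ruled surface with $e=0$, and let $y\in\Sigma$ lie on no section of square zero. Let $k$ be the order of $\cL$ if $\Sigma=\PP(\cO\oplus\cL)$, and put $k=\infty$ if $\Sigma$ is indecomposable. For every ample $A\equiv aC_0+bf$,
$$
\epsilon(A,y)=\min\left\{\frac{a+2n(n+1)b}{2n+1},\ kb\right\},\qquad
n=\left\lfloor\sqrt{\frac{a}{2b}}\right\rfloor .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{elm}, the blow-up of $\Sigma$ at $y$ is one of the surfaces $Y$, with exceptional curve $F$. The curves $D_\pm$ miss $F$, so they are sections of $\Sigma$ of square zero, and $A\equiv aD+bf$.

The two meanings of $k$ agree. Indeed, by \eqref{restrict} the normal bundle of $D_+$ is $\cO((p)-(-p))$. If $\Sigma=\PP(\cO\oplus\cL)$, then $\cL$ is nontrivial by the assumption on $y$, and this normal bundle is $\cL^{\pm1}$. If $\Sigma$ is indecomposable, it has no two disjoint sections, so $D_+=D_-$ and $p=-p$.

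By the choice of $n$, the class $A$ is a nonnegative combination of $2n^2D+f$ and $2(n+1)^2D+f$. So Corollary \ref{formula} applies with $R=F$. It gives $q=(a+2n(n+1)b)/(2n+1)$ and $q'=kb$.
\end{proof}

In particular, every Seshadri constant of an ample divisor on a rational or elliptic ruled surface is rational.

\end{document}
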